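\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newenvironment{proofbold}[1]{\paragraph{Proof of {#1}.}}{\hfill$\square$}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{\textbf{Explicit two-term $L^2$ estimates\\ for the Riemann $\zeta$ function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate $\int_T^\infty|\zeta(\sigma+it)/(\sigma+it)|^2dt$ for all $0<\sigma\le1$ and $T\ge200$, with two main terms and an explicit error whose constant does not depend on $\sigma$.

The same argument gives the mean square of $\zeta$. On the critical line its error is at most $8T^{27/82}\log T$, which appears to be the first explicit bound with an exponent below $\frac13$.

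Near $\sigma=1$ we also prove a non-explicit bound of Vinogradov--Korobov strength, sharpening a theorem of Balasubramanian, Ivi\'c and Ramachandra.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that an inverse Mellin transform with two factors of $\zeta$ has to be evaluated rigorously. Numerical integration takes care of the contour up to some height $T$. After an application of Cauchy--Schwarz, what is left is controlled by tails of the form
\begin{equation}\label{tail}
\int_T^\infty\left|\frac{\zeta(\sigma+it)}{\sigma+it}\right|^2dt .
\end{equation}

Dona, Helfgott and Zuniga Alterman \cite[Thm.~1.1]{DHZ} gave explicit upper bounds for \eqref{tail} with the correct leading term. Their remainders have order $1/T$, $\sqrt{\log T}/T$ and $T^{-2\sigma}$ for $\sigma<\frac12$, $\sigma=\frac12$ and $\frac12<\sigma<1$ respectively, with constants that blow up as $\sigma$ approaches $0$, $\frac12$ or $1$. For $\sigma=1$ their remainder is $28.29\,T^{-2}\log T$. Our aim is to replace these bounds by a two-sided formula that is uniform in $\sigma$ and saves a power of $T$ for every $\sigma<1$.

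\subsection{Methods and results}

The expected density of $|\zeta(\sigma+it)|^2$ is
\[
m_\sigma(t)=\zeta(2\sigma)+\zeta(2-2\sigma)\left(\frac t{2\pi}\right)^{1-2\sigma},\qquad m_{1/2}(t)=\log\frac t{2\pi}+2\gamma .
\]
We measure the deviation from it by
\begin{align*}
E_\sigma(T)&=\int_0^T\left(|\zeta(\sigma+it)|^2-m_\sigma(t)\right)dt+2\pi\zeta(2\sigma-1)&&(\tfrac12\le\sigma<1),\\
R_\sigma(T)&=T^2\int_T^\infty\left(|\zeta(\sigma+it)|^2-m_\sigma(t)\right)\frac{dt}{t^2}&&(\tfrac12\le\sigma\le1).
\end{align*}
The constant in $E_\sigma$ is needed for uniformity as $\sigma\to1$. In the usual notation, $E_{1/2}(T)=E(T)-\pi$.

The explicit results that followed \cite{DHZ} concern $E_\sigma$, and they bound \eqref{tail} by partial summation. Improving on Simoni\v c \cite{Sim}, Dona and Zuniga Alterman \cite{DZ} proved $|E(T)|\le18.169\sqrt T\log^2T$ for $T\ge100$. They obtained errors of order $(\sigma-\frac12)^{-2}\sqrt T\log^2T$ for $\frac12<\sigma\le\frac34$, and corresponding ones for $\frac14\le\sigma<\frac12$. Simoni\v c and Starichkova \cite{SS} proved $|E(T)|\le JT^{1/3}\log^{5/3}T$, with $J=1.272\cdot10^6$ for $T\ge1.1\cdot10^{30}$ and $J=2.856$ for $T\ge1.1\cdot10^{100}$.

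Our main result is as follows. Here $O^*(x)$ denotes a quantity of modulus at most $x$.

\begin{theorem}\label{main}
Let $0<\sigma\le1$ and $T\ge200$. Let $(C,\delta)$ be either $\left(6,\frac13\right)$ or $\left(8,\frac{27}{82}\right)$. Then the integral \eqref{tail} equals
\begin{enumerate}[(1)]
\item if $\sigma=1$,
\[\frac{\pi^2}{6T}-\frac{\pi}{2T^2}+O^*\left(\frac{6\log T}{T^2}\right);\]
\item if $\frac12<\sigma<1$,
\[\frac{\zeta(2\sigma)}T+\frac{(2\pi)^{2\sigma-1}\zeta(2-2\sigma)}{2\sigma T^{2\sigma}}+O^*\left(\frac{C\log T}{T^{2-2\delta(1-\sigma)}}\right);\]
\item if $\sigma=\frac12$,
\[\frac{\log(T/2\pi)+2\gamma+1}T+O^*\left(\frac{C\log T}{T^{2-\delta}}\right);\]
\item if $0<\sigma<\frac12$,
\[\frac{(2\pi)^{2\sigma-1}\zeta(2-2\sigma)}{2\sigma T^{2\sigma}}+\frac{\zeta(2\sigma)}T+O^*\left(\frac{C\log T}{T^{1+2(1-\delta)\sigma}}\right).\]
\end{enumerate}
\end{theorem}

It is proved together with the following mean value estimate.

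\begin{theorem}\label{mean}
Let $\frac12\le\sigma<1$, $T\ge200$, and let $(C,\delta)$ be as above. Then
\[|E_\sigma(T)|\le CT^{2\delta(1-\sigma)}\log T .\]
Moreover, $|E(T)-\pi|\le(3.04\log T+10.3)\,T^{1/3}$.
\end{theorem}

The exponent $\frac{27}{82}$ is that of Balasubramanian's non-explicit bound \cite{Bal}, and smaller ones are known without explicit constants (see \cite[Ch.~15]{Iv}). For $\frac12<\sigma<1$, Ivi\'c and Matsumoto \cite{IM} proved $E_\sigma(T)\ll_\sigma T^{2(1-\sigma)/3}\log^{2/9}T$. On the line $\sigma=1$, Balasubramanian, Ivi\'c and Ramachandra \cite{BIR} obtained the error $O((\log T)^{2/3}(\log\log T)^{1/3})$. Our last theorem improves the latter bound, and the former for $\sigma$ near $1$.

\begin{theorem}\label{edge}
There is an absolute constant $B$ such that, uniformly for $\frac12\le\sigma<1$ and $T\ge200$,
\begin{equation}\label{VK}
|E_\sigma(T)|+|R_\sigma(T)|\ll T^{B(1-\sigma)^{3/2}}(\log T)^{2/3}.
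\end{equation}
With $\nu=\frac23$, we have
\begin{align*}
\int_T^\infty\left|\frac{\zeta(1+it)}{1+it}\right|^2dt&=\frac{\pi^2}{6T}+O\left(\frac{\log^\nu T}{T^2}\right),\\
\int_1^T|\zeta(1+it)|^2dt&=\frac{\pi^2}6T-\pi\log T+O(\log^\nu T).
\end{align*}
If there is $\sigma_0<1$ such that no Dirichlet $L$-function vanishes in $\Re(s)>\sigma_0$, then these two formulas hold with some $\nu<\frac23$.
\end{theorem}

The hypothesis of the last sentence has been announced, with $\sigma_0=\frac78$, in \cite{OAI}. Nothing else in the paper depends on it.

We do not reach the conjectured bound $E_\sigma(T)\ll T^{\max\{3/4-\sigma,0\}+\varepsilon}$. For $\frac12\le\sigma<\frac34$ that exponent would be optimal, by results of Good \cite{Go} and Matsumoto \cite{Ma}.

The proofs use the Cauchy transform $f$ of $|\zeta|^2-m_\sigma$. In \S\ref{away} we bound $f$ far from the real axis. There Atkinson's series \cite{At} converges absolutely, so that Vorono\"i's formula is not needed, and the Liouville--Green method \cite[Ch.~6]{Ol} replaces saddle point estimates.

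In \S\ref{descent} we return to the real axis by integrating a Harnack inequality along a spiral. This is a differential form of Pleijel's Tauberian inequality \cite{Pl}. Off the critical line it matters that, at height $y$, we apply positivity to $\zeta$ with about $y/3$ of its terms removed. That device is akin to the use of monotone majorants in Carneiro and Littmann's proof of the weighted Hilbert inequality \cite{CL}.

\section{Classical tools}

\subsection{Notation}

Unless we say otherwise, $\frac12<\sigma<1$. We put
\[a=1-\sigma,\qquad p=2\sigma-1,\qquad L=\log T,\qquad e(x)=e^{2\pi ix},\]
\[d_\sigma(n)=\sum_{h\mid n}h^{-p},\qquad\zeta_J(s)=\zeta(s)-\sum_{j\le J}j^{-s},\qquad u=u(\xi)=2\sinh\frac\xi2 .\]
The variable $z$ lies in the first quadrant, and we always write
\[z=re^{i\beta}\quad(0<\beta\le\tfrac\pi2),\qquad y=\Im z,\qquad\kappa=-iz,\qquad\tau=\frac r{2\pi}.\]
A sum or integral $F(\sigma)$ of terms $cx^\sigma$, with $c\ge0$ and $x>0$, is log-convex. Hence
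\begin{equation}\label{convex}
F(\sigma)\le F(\tfrac12)^{2a}F(1)^{1-2a}.
\end{equation}
This will reduce our numerical work to two values of $\sigma$.

\subsection{The functions $\zeta$ and $\Gamma$}

The Euler--Maclaurin formula gives $\frac12\le\zeta(x)-\frac1{x-1}\le\frac12+\frac x{12}$ for $0<x<1$. Therefore
\begin{equation}\label{zreal}
\left(\tfrac5{12}\right)^p\le1-\tfrac7{12}p\le-p\zeta(1-p)\le1,\qquad|\zeta(p)|\le\frac1{2a}.
\end{equation}
For $\Re w\ge0$, Stirling's formula \cite[p.~294]{Ol} reads
\[\log\Gamma(w)=\left(w-\tfrac12\right)\log w-w+\tfrac12\log2\pi+\frac1{12w}+O^*\left(\frac1{90|w|^3}\right).\]
Since $|(\kappa+a-\frac12)\log(1+a/\kappa)-a|\le1/(8r)$, we obtain
\begin{equation}\label{stir}
|\Gamma(a+\kappa)e^\kappa\kappa^{-\kappa}|=\sqrt{2\pi}\,r^{a-1/2}e^{O^*(1/(3r))}\qquad(r\ge1).
\end{equation}
Similarly, $|\Gamma(x+it)|=\sqrt{2\pi}\,t^{x-1/2}e^{-\pi t/2+O^*(0.34/t^2)}$ for $\frac12\le x\le1$ and $t\ge200$. The functional equation then gives, for $t\ge200$,
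\begin{equation}\label{FE}
\left|\frac{\zeta(1-\sigma+it)}{1-\sigma+it}\right|^2=\left(\frac t{2\pi}\right)^p\frac{|\zeta(\sigma+it)|^2}{t^2}\left(1+O^*(t^{-2})\right).
\end{equation}

\subsection{Exponential sums and correlations}

The first result below is needed only for $\delta=\frac{27}{82}$, and the other two only for Theorem~\ref{edge}.

\begin{lemma}[{\cite{AdR}}, main theorem with $d=5$]\label{vdC}
Let $Y\ge6$, and let $\phi$ be a real $C^5$ function with $0<\lambda\le\phi^{(5)}\le\Lambda$ on $(X,X+Y]$. Then $|\sum_{X<n\le X+Y}e(\phi(n))|$ is at most
\[Y\max\left\{7.5\left(\frac\Lambda{\lambda Y}\right)^{1/16},\ 5.8\left(\frac{\Lambda^2}\lambda\right)^{1/30},\ 10.9\,(\lambda Y^5)^{-1/16}\right\}.\]
\end{lemma}

\begin{lemma}[{Vinogradov; \cite[Thm.~8.25]{IK}}]\label{Vin}
Let $F\ge N\ge2$ and $A\ge1$. Let $\phi$ be real and smooth, with $A^{-j^3}F\le x^j|\phi^{(j)}(x)|/j!\le A^{j^3}F$ on $[N,2N]$ for all $j\ge1$. Then the sum of $e(\phi(n))$ over any subinterval of $[N,2N]$ is $\ll AN\exp(-2^{-18}\log^3N/\log^2F)$.
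\end{lemma}

\begin{lemma}[{Tao--Ter\"av\"ainen, after Pilatte; \cite[Thm.~3.1(ii)]{TT}}]\label{corr}
There is an absolute $c_1>0$ with the following property. Let $g$ be multiplicative with $|g|\le1$, and let $1\le\mathcal L\le\log X$. Suppose that
\[\sum_{\varpi\le X^2,\ \varpi\text{ prime}}\frac{1-\Re\left(g(\varpi)\overline\chi(\varpi)\varpi^{-it}\right)}\varpi\ge\log\mathcal L\]
for all $|t|\le X^2$ and all characters $\chi$ of modulus at most $\log^{1/125}X$. Then $\sum_{N<n\le2N}g(n+h)\overline{g(n)}\ll N\mathcal L^{-c_1}$ for $1\le h\le\mathcal L^{c_1}$ and all $N\in[\sqrt X,X]$ outside a set on which $\int dN/N\ll\mathcal L^{-c_1}\log X$.
\end{lemma}

\section{First step: the Cauchy transform away from the real axis}\label{away}

\subsection{Exact formulas}

For a function $\phi$ with $\int_0^\infty|\phi(t)|(1+t^2)^{-1}dt<\infty$, let
\[\cC\phi(z)=\frac{2z}{\pi i}\int_0^\infty\frac{\phi(t)}{t^2-z^2}\,dt .\]
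This transform sends $\cos\xi t$ to $e^{i\xi z}$ for $\xi\ge0$, and $t^{-p}$ to $\kappa^{-p}/\cos\frac{\pi p}2$. Thus, by the functional equation,
\begin{equation}\label{Cm}
\cC m_\sigma=\zeta(2\sigma)+\frac{\zeta(1-p)}{\cos\frac{\pi p}2}\left(\frac{2\pi}\kappa\right)^p=\zeta(2\sigma)+2\zeta(p)\Gamma(p)\kappa^{-p}.
\end{equation}
Writing $|\zeta|^2$ for $t\mapsto|\zeta(\sigma+it)|^2$, we define
\begin{align*}
f(z)&=\cC\left(|\zeta|^2-m_\sigma\right)(z)+\frac{4i\zeta(p)}z,\\
V_J(z)&=\sum_{j\le J}\sum_{h\ge1}(j(j+h))^{-\sigma}\left(1+\frac hj\right)^{iz},\\
I(n)&=\int_0^\infty(x(1+x))^{-\sigma}\left(1+\frac1x\right)^{iz}e(nx)\,dx\qquad(n\in\mathbb R).
\end{align*}

\begin{lemma}\label{arc}
Integrating along the circle $|z|=T$, we have
\[E_\sigma(T)=\Re\int_{iT}^Tf(z)\,dz,\qquad-R_\sigma(T)=\Re\int_{iT}^T\frac{T^2}{z^2}f(z)\,dz .\]
\end{lemma}

\begin{proof}
Near $z=T$ the integral defining $f$ is $O(\log(1/y))$, even with absolute values inside, so Fubini's theorem applies. The kernel of $\cC$ has the primitive $-\frac1{\pi i}\log(t^2-z^2)$. Along the arc, its real part changes by $1$ if $t<T$ and by $0$ if $t>T$. The kernel divided by $z^2$ has the primitive $-\frac1{\pi it^2}\log(1-t^2/z^2)$, for which the changes are $0$ and $-t^{-2}$. The term $4i\zeta(p)/z$ contributes $2\pi\zeta(p)$ to the first formula and $0$ to the second.
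\end{proof}

\begin{lemma}\label{exact}
For $y>1$ and every integer $J\ge0$,
\begin{gather}
\cC|\zeta|^2=\cC|\zeta_J|^2+\sum_{j\le J}j^{-2\sigma}+2V_J-\frac{4iz}{z^2+a^2}\sum_{j\le J}j^{-p},\label{split}\\
f=2\sum_{n\ne0}d_\sigma(|n|)I(n)+2\zeta(p)\left(I(0)-\Gamma(p)\kappa^{-p}\right)+\frac{4ia^2\zeta(p)}{z(z^2+a^2)}.\label{atk}
\end{gather}
\end{lemma}

\begin{proof}
First let $\sigma$ be complex, with $1<\Re\sigma<y$. Termwise integration gives
\[\frac z{\pi i}\int_{-\infty}^\infty\frac{\zeta_J(\sigma+it)\zeta_J(\sigma-it)}{t^2-z^2}\,dt=\zeta_J(2\sigma)+2(V_\infty-V_J).\]
As in \cite{At}, Poisson summation in $j$ gives
\[V_\infty=\sum_{h\ge1}h^{-p}\sum_{k\in\mathbb Z}I(hk)=\zeta(p)I(0)+\sum_{n\ne0}d_\sigma(|n|)I(n).\]
Turning the path of integration onto the imaginary axis, we see that
\begin{equation}\label{asy}
I(n)\sim\Gamma(a+\kappa)(-2\pi in)^{-a-\kappa}\qquad(n\to\pm\infty),
\end{equation}
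locally uniformly in $\sigma$. So the last series is holomorphic for $\frac12<\Re\sigma<y$, as is $V_J$.

Now continue to real $\sigma\in(\frac12,1)$, going around $\sigma=1$. The poles $t=\pm i(\sigma-1)$ cross the path, and their residues add $4iz\zeta_J(p)/(z^2+a^2)$ to the integral expression. The case $J=0$, together with \eqref{Cm}, gives \eqref{atk}. Subtracting the general case from it gives \eqref{split}.
\end{proof}

\subsection{A Liouville--Green approximation}

For $\rho>0$ let $Q(\rho)=\sqrt{1+2z/\rho}$ and $\Theta(\rho)=\int_0^\rho Q$. For $x>0$ define $\xi_x>0$ by $x=\tau u(\xi_x)^2$. We have $\Im Q=y/(\rho\Re Q)\ge y/\sqrt{\rho(\rho+2r)}$. Hence $\Im\Theta$ is increasing and
\begin{equation}\label{decay}
\Im\Theta(\pi x)\ge y\xi_x .
\end{equation}

\begin{proposition}\label{series}
Let $r\ge190$ and $y\ge3$. Then
\[f(z)=\sqrt{\frac2\tau}\sum_{n\ge1}d_\sigma(n)\left(\frac n\tau\right)^{\sigma-3/4}w_n\,e^{i\Theta(\pi n)-i\pi n}+O^*(r^{-2}),\]
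where $|w_n|\le1.05$, and $|w_n-w|\le0.65r^{-1/2}+n/r$ for some $w$ of modulus $1$ independent of $n$.
\end{proposition}

\begin{proof}
We go through the terms of \eqref{atk}.

\emph{The terms $n>0$.} The integral $I$ is the standard representation of a confluent hypergeometric function. Accordingly, $W(\rho)=\rho^ae^{i\rho}I(\rho/\pi)$ satisfies Whittaker's equation in the form
\[W''+\left(Q^2+\sigma a\rho^{-2}\right)W=0 .\]
Put
\[\psi=Q^{-1/2}(Q^{-1/2})''+\frac{\sigma a}{Q\rho^2}=\frac1{Q\rho^2}\left(\sigma a-\frac{(1-Q^{-2})(3+5Q^{-2})}{16}\right).\]
Then $Q^{-1/2}e^{i\Theta}Z$ solves the same equation, provided that
\[Z(\rho)=1+\int_\rho^\infty\frac{1-e^{2i(\Theta(v)-\Theta(\rho))}}{2i}\,\psi(v)Z(v)\,dv .\]
The fraction has modulus at most $1$. Since $\Re z\ge0$, we have $|1-Q^{-2}|\le1$ and $|Q|^{-2}\le\min\{1,\rho/2r\}$. Thus $|\psi|\le\frac34(2r)^{-1/2}\rho^{-3/2}$, and $\int_\pi^\infty|\psi|\le0.6r^{-1/2}$. Iteration produces a solution with $Z(\infty)=1$ and $|Z-1|\le\exp(0.6r^{-1/2})-1$ on $[\pi,\infty)$.

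Both solutions and their derivatives are $O(\rho^{-y})$ at infinity. Their Wronskian therefore vanishes, and they are proportional. Direct integration gives $\Theta(\rho)=\rho+z+z\log(2\rho/z)+o(1)$. Comparing with \eqref{asy}, we find
\[I(n)=\Gamma(a+\kappa)e^\kappa\kappa^{-\kappa}(-2\pi in)^{-a}\left(\frac{\pi n}{2z}\right)^{1/4}\left(1+\frac{\pi n}{2z}\right)^{-1/4}Z(\pi n)\,e^{i\Theta(\pi n)-i\pi n}.\]
By \eqref{stir}, this yields the stated series with
\[w_n=w\,e^{O^*(1/(3r))}Z(\pi n)(1+\pi n/2z)^{-1/4}.\]
The two middle factors have product $1+O^*(0.65r^{-1/2})$. The last one has modulus at most $1$ and equals $1+O^*(\pi n/8r)$.

\emph{The terms $n<0$.} Move the path to $x=ve^{-i\pi/4}$, $v>0$. There both the real and the imaginary part of $\log(1+1/x)$ are at least $1/(\sqrt2(1+v))$, and $|x(1+x)|^{-\sigma}|1+1/x|^{-3}\le v^2$. Hence
\[|I(n)|\le\int_0^\infty v^2\exp\left(-\frac{r-3}{\sqrt2(1+v)}-\sqrt2\pi|n|v\right)dv\le|n|^{-3}e^{-2\sqrt{r-3}}.\]
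Here we used $\frac{r-3}{\sqrt2(1+v)}+\sqrt2(1+v)\ge2\sqrt{r-3}$ and $\sqrt2(\pi|n|-1)\ge3|n|$. These terms contribute less than $0.01r^{-2}$.

\emph{The other terms.} Substituting $x=1/(e^\xi-1)$, we get
\[I(0)-\Gamma(p)\kappa^{-p}=\int_0^\infty\left(u(\xi)^{-2a}-\xi^{-2a}\right)e^{-\kappa\xi}d\xi .\]
Move the path to $\arg\xi=\frac\pi4$. On it, $\log(u/\xi)=\sum_{k\ge1}\log(1+\xi^2/4\pi^2k^2)$ has non-negative real part and modulus at most $|\xi|^2/24$. So the integral is at most $\frac a{12}\Gamma(3-2a)(\sqrt2/r)^{3-2a}\le a/(3r^2)$ in modulus. By \eqref{zreal}, the last two terms of \eqref{atk} contribute at most $0.34r^{-2}$.
\end{proof}

\subsection{A bound without cancellation}

Under the hypotheses of Proposition~\ref{series}, \eqref{decay} gives $|f(z)|\le\Phi_\sigma(r,y)+r^{-2}$, where
\[\Phi_\sigma(r,y)=1.05\sqrt{\frac2\tau}\sum_{n\ge1}d_\sigma(n)\left(\frac n\tau\right)^{\sigma-3/4}e^{-y\xi_n}.\]
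This function is log-convex for $\sigma\in[\frac12,1]$.

\begin{lemma}\label{Phi}
For $y\ge5.8$,
\[\Phi_{1/2}(r,y)\le1.14\,\frac{\sqrt r}{y^{3/2}}\log\left(1+\frac{3r}{y^2}\right),\qquad\Phi_1(r,y)\le3.57\,\frac{\sqrt r}{y^{5/2}}.\]
\end{lemma}

\begin{proof}
Let $\mu_\alpha=\int_0^\infty u^\alpha ye^{-y\xi}d\xi$. For integers $k$,
\begin{equation}\label{mu}
\mu_k=k!\,y\prod_{j=0}^k\left(y-\tfrac k2+j\right)^{-1}.
\end{equation}
So $y^k\mu_k$ is at most $1.008$, $2.062$, $6.48$, $28.1$ for $k=1,2,3,4$. By Cauchy--Schwarz, $y^\alpha\mu_\alpha$ is at most $1.442$, $3.66$, $13.5$ for $\alpha=\frac32,\frac52,\frac72$.

For any $c_n\ge0$ we have $\sum_nc_ne^{-y\xi_n}=\int_0^\infty\big(\sum_{n\le\tau u^2}c_n\big)ye^{-y\xi}d\xi$. Moreover,
\[\sum_{n\le x}d_1(n)n^{1/4}\le\zeta(2)x^{5/4},\qquad\sum_{n\le x}\frac{d_{1/2}(n)}{n^{1/4}}\le\frac43x^{3/4}\sum_{h\le x}\frac1h\le\frac43x^{3/4}\log(1+2x).\]
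Hence $\Phi_1\le1.05\sqrt{2\tau}\,\zeta(2)\mu_{5/2}$ and, by Jensen's inequality,
\[\Phi_{1/2}\le1.4\sqrt{2\tau}\,\mu_{3/2}\log\left(1+2\tau\mu_{7/2}/\mu_{3/2}\right).\]
The right side increases with both moments, so we may insert their bounds.
\end{proof}

\subsection{A bound with cancellation}

\begin{lemma}\label{cancel}
Let $L\ge225$, $|r/T-1|\le10^{-6}$ and $y\ge2.5T^{27/82}$. With $\alpha=\frac{41}{30}+p$,
\[|f(z)|\le88\,T^{9/20}(2.5/y)^\alpha+4Ly^{-3/2}+r^{-2}.\]
\end{lemma}

\begin{proof}
Let $N=T^{3/8}$. For $n\le N$ we have $|w_n-w|\le T^{-1/2}$. For $n>N$ we have $y\xi_n\ge6T^{1/60}\ge L$. In Proposition~\ref{series} we may therefore truncate at $N$ and replace $w_n$ by $w$, at a cost of at most $T^{-1/2}\Phi_\sigma(r,y/2)\le4Ly^{-3/2}$.

Put $\phi(x)=\frac1{2\pi}\Re\Theta(\pi x)-\frac x2$. From the power series $\Theta(\rho)=2\sqrt{2z\rho}\,(1+\rho/12z+\cdots)$ we get, for $0<x\le N$,
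\[\phi^{(5)}(x)=c\sqrt T\,x^{-9/2}\left(1+O^*(10^{-4})\right),\qquad c=\tfrac{105}{32}\sqrt{\tfrac2\pi}\cos\tfrac\beta2\in[1.85,2.62].\]

Let $hK\le N$. Apply Lemma~\ref{vdC} to $k\mapsto\phi(hk)$ on a subinterval of $(K/2,K]$, with $\lambda=0.9999c\sqrt{Th}\,K^{-9/2}$ and $\Lambda=23\lambda$. The bound increases with $Y$, so we may put $Y=K/2$ in it. The third term is then smaller than the first, since $\sqrt{T/K}\ge200$. The sum is thus at most
\[4.77K^{15/16}+3.7(Th)^{1/60}K^{17/20},\]
which is also trivially true for intervals of length less than $6$. By dyadic decomposition, the sum over any subinterval of $(0,K]$ is at most $10K^{15/16}+8.32(Th)^{1/60}K^{17/20}$. By partial summation, the same holds with the weight $k^{-p}$ inserted.

Now write $n=hk$ and sum first over the larger factor. For $x\le N$ we obtain
\begin{align*}
\Big|\sum_{n\le x}d_\sigma(n)e(\phi(n))\Big|&\le2\sum_{h\le\sqrt x}\left(10(x/h)^{15/16}+8.32\,T^{1/60}x^{17/20}h^{-5/6}\right)\\
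&\le320x^{31/32}+100T^{1/60}x^{14/15}\le250T^{1/60}x^{14/15},
\end{align*}
because $x^{17/480}T^{-1/60}\le T^{-13/3840}\le0.467$.

By partial summation, inserting the weight $n^{\sigma-3/4}$ changes the bound to $A(x)=1.37\cdot250\,T^{1/60}x^{\alpha/2}$. The remaining weight $e^{-\Im\Theta(\pi n)}$ is decreasing. By \eqref{decay}, the truncated series is therefore at most
\[\sqrt2\,\tau^{1/4-\sigma}\int_0^\infty e^{-y\xi_x}dA(x)=342.5\sqrt2\,T^{1/60}\tau^{13/30}\mu_\alpha\le219\,T^{9/20}\mu_\alpha .\]
Finally, $\mu_\alpha\le0.401(2.5/y)^\alpha$. This holds for $\alpha=1,2,3$ by \eqref{mu}, and between these values by H\"older's inequality.
\end{proof}

\section{Second step: descent to the real axis}\label{descent}

\subsection{Basic estimate}

For $F$ holomorphic near $z$, set
\[\cH F(z)=\Re\left(e^{i\beta}F(z)\right)-\sin\beta\cos\beta\,|(zF(z))'|.\]
Clearly $\cH(F_1+F_2)\ge\cH F_1+\cH F_2$, and $\cH(F+ic/z)=\cH F$ for real $c$. If $F$ is the kernel of $\cC$, both terms in $\cH F$ equal $2rt^2\sin2\beta/(\pi|t^2-z^2|^2)$. We deduce the Harnack inequality
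\begin{equation}\label{harnack}
\cH\cC\phi\ge0\qquad\text{whenever }\phi\ge0 .
\end{equation}

\begin{lemma}\label{lower}
Let $T\ge200$, $\beta\le\frac1{33}$ and $|\log(r/T)|\le\frac1{33}$. Let $0\le J\le T/3$ be an integer, with $J=0$ if $y\le1$. Then $\cH f(z)\ge-(1+\beta)M_J(z)$, where
\[M_J(z)=\int_{J+1/2}^{0.4T}\frac{dx}{x^{2\sigma}}+2|V_J(z)|+2y|V_J'(z)|+\frac18\left(\frac7T\right)^p .\]
\end{lemma}

\begin{proof}
We use \eqref{split}, which is trivially true for all $y$ when $J=0$. Up to a real multiple of $i/z$, it gives $f=\cC|\zeta_J|^2-G+2V_J+P$, with
\[G=\cC m_\sigma-\sum_{j\le J}j^{-2\sigma},\qquad P=\frac{4ia^2}{z(z^2+a^2)}\sum_{j\le J}j^{-p}.\]
The first term is covered by \eqref{harnack}. Trivial estimates give $\cH P\ge-2J/r^3\ge-T^{-2}$ and $\cH V_J\ge-(1+\beta)(|V_J|+y|V_J'|)$.

It remains to treat $G$. Put $q=-p\zeta(1-p)(2\pi/r)^p$ and $D=\zeta_J(2\sigma)-q/p$. By \eqref{zreal}, $(2.5/T)^p\le q\le(7/T)^p$. By convexity, $\zeta_J(2\sigma)\le(J+\frac12)^{-p}/p$. Thus
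\begin{equation}\label{D}
D=m_\sigma(r)-\sum_{j\le J}j^{-2\sigma}\le\int_{J+1/2}^{0.4T}\frac{dx}{x^{2\sigma}} .
\end{equation}
Let $\lambda=(1-p)/\cos\frac{\pi p}2$, which lies in $[1-p,1]$. Then \eqref{Cm} gives
\[(zG)'=D+\frac qp\left(1-\lambda e^{ip(\pi/2-\beta)}\right)=D+O^*(2q),\]
since $|1-\lambda e^{i\theta}|^2\le(1-\lambda)^2+\theta^2$. Now $\partial_\beta(e^{i\beta}G)=ie^{i\beta}(zG)'$ and $\Re G(r)=D$, so $\Re(e^{i\beta}G)=D\cos\beta+O^*(2q\beta)$. It follows that
\[\cH(-G)\ge-(1+\beta)\max\{D,0\}-4q\beta .\]
We conclude by noting that $4q\beta+T^{-2}\le\frac18(7/T)^p$.
\end{proof}

Let $T\ge200$, and choose $H>0$ such that $b:=1.032H/T\le\frac1{33}$. For $\epsilon=\pm1$, let $\Gamma_\epsilon$ be the spiral $z=Te^{(\epsilon+i)\beta}$, from $T$ up to its first point $z_0=r_0e^{i\beta_0}$ of height $H$. As $e^{-b}\sin b\ge b/1.032$, we have $\beta_0\le b$. For a function $F\ge0$, put
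\[\cA[F]=e^{2b}r_0\int_{\beta_0}^{\pi/2}F(r_0e^{i\beta})\,d\beta+\sqrt2(1+4b)HF(z_0).\]

\begin{proposition}\label{tauber}
Both $|E_\sigma(T)|$ and $|R_\sigma(T)|$ are at most
\[\max_{\epsilon=\pm1}\left((2+13b)\int_{\Gamma_\epsilon}\min_JM_J(z)\,dy+\cA[|f|]\right),\]
where $J$ ranges over the values allowed in Lemma~\ref{lower}.
\end{proposition}

\begin{proof}
Fix $\epsilon$ and $\ell\in\{0,2\}$. Along $\Gamma_\epsilon$, define
\begin{align*}
c(\beta)&=\epsilon(2\beta+4\beta^2)-\int_0^{(\epsilon+i)\beta}e^{-\ell w}dw,\\
\Psi(\beta)&=\Re\left(\int_{iT}^z(T/w)^\ell f(w)\,dw+c(\beta)zf(z)\right).
\end{align*}
By Lemma~\ref{arc}, $\Psi(0^+)$ is $E_\sigma(T)$ or $-R_\sigma(T)$. We have $c=\beta(\epsilon(1+4\beta)-i)+O^*(2\beta^2e^{2\beta})$. So, for $\beta\le\frac1{33}$,
\begin{equation}\label{c}
\sqrt2|c|\le\beta(2+7.14\beta)\le(2+8\beta)\sin\beta\cos\beta .
\end{equation}
Differentiating, and using \eqref{c}, we obtain
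\[\epsilon\Psi'=(2+8\beta)\Re(zf)+\epsilon\Re\left(c(\epsilon+i)z(zf)'\right)\ge(2+8\beta)\,r\,\cH f .\]

We integrate this with the help of Lemma~\ref{lower}. Here $dy=r(\cos\beta+\epsilon\sin\beta)d\beta$ and $(2+8b)(1+b)/(\cos b-\sin b)\le2+13b$. Hence
\[\epsilon\Psi(0^+)\le|\Psi(\beta_0)|+(2+13b)\int_{\Gamma_\epsilon}\min_JM_J\,dy .\]
Since $f$ is real on the imaginary axis, the integral in $\Psi(\beta_0)$ may start at $ir_0$ and follow the circle $|z|=r_0$. Together with \eqref{c}, this gives $|\Psi(\beta_0)|\le\cA[|f|]$. Taking both signs $\epsilon$ completes the proof.
\end{proof}

We shall need $\cA$ on powers of $y$. For $\alpha>1$,
\[(\alpha-1)\int_{\beta_0}^{\pi/2}\sin^{-\alpha}\beta\,d\beta=\cos\beta_0\sin^{1-\alpha}\beta_0+(\alpha-2)\int_{\beta_0}^{\pi/2}\sin^{2-\alpha}\beta\,d\beta .\]
Using this for $\alpha\le2$, and comparing with $\alpha=2$ otherwise, we get
\begin{equation}\label{Apow}
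\cA[y^{-\alpha}]\le\left(e^{2b}\max\left\{1,\tfrac1{\alpha-1}\right\}+\sqrt2(1+4b)\right)H^{1-\alpha}.
\end{equation}
For $\alpha=\frac52$ the identity lets us replace the maximum by $0.673$, because $\int_0^{\pi/2}\sin^{-1/2}\beta\,d\beta\le\pi$. In particular,
\begin{equation}\label{Anum}
\cA[y^{-3/2}]\le3.712H^{-1/2},\qquad\cA[y^{-5/2}]\le2.302H^{-3/2}.
\end{equation}
We also have $\cA[r^{-2}]\le2/T$.

\subsection{Mean value estimates for $\Re(s)\in\left[\frac12,1\right]$}

\begin{lemma}\label{cost}
Let $H\ge3$. Then $\int_{\Gamma_\epsilon}\min_JM_J\,dy\le F(\sigma)$ for a log-convex function $F$ with
\[F(\tfrac12)\le H\left(\log\frac TH+2.13\right),\qquad F(1)\le5.2\log H+0.33 .\]
\end{lemma}

\begin{proof}
Take $J=\lfloor y/3\rfloor$. For $\xi=\log(1+h/j)$ we have $u(\xi)^2=h^2/(j(j+h))$. If $y\ge3$ and $v=y\xi$, then
\[y^2u(\xi)^2(1+v)e^{-v}\le36\sinh^2(v/6)(1+v)e^{-v}\le2 .\]
Indeed, the middle expression is log-concave, with maximum $1.949\ldots$ near $v=2.9$. Therefore
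\[2|V_J|+2y|V_J'|\le\frac4{y^2}\sum_{j\le J}\sum_{h\ge1}\frac{(j(j+h))^a}{h^2}.\]
We define $F$ by inserting this in $M_J$ and integrating over $0\le y\le H$. At $\sigma=1$ the right side is at most $6.58J/y^2$. At $\sigma=\frac12$ it is at most $7.39J(J+1)/y^2$, since $j+h\le2jh$.

Let $X=H/3\ge1$. We have
\begin{align*}
\int_0^X\log\left(\lfloor x\rfloor+\tfrac12\right)dx&\ge X\log X-X,&\int_1^X\frac{\lfloor x\rfloor(\lfloor x\rfloor+1)}{x^2}dx&\le X,\\
\int_0^X\frac{dx}{\lfloor x\rfloor+\frac12}&\le2+\log X,&\int_1^X\frac{\lfloor x\rfloor}{x^2}dx&\le\log X .
\end{align*}
Hence
\[F(\tfrac12)\le H\left(\log\frac{1.2T}H+1+\frac{7.39}9+\frac18\right),\qquad F(1)\le6+\left(3+\frac{6.58}3\right)\log\frac H3+\frac{7H}{8T},\]
and the stated bounds follow.
\end{proof}

\begin{proofbold}{Theorem~\ref{mean}}
We show that, for both pairs $(C,\delta)$,
\begin{equation}\label{both}
\max\{|E_\sigma(T)|,|R_\sigma(T)|\}\le(C-0.1)\,T^{2\delta a}L .
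\end{equation}

Take first $H=T^{1/3}$. Then $H\ge5.8$, $b\le\frac1{33}$ and $190\le r_0\le1.031T$. Combine Proposition~\ref{tauber} with Lemmas~\ref{Phi} and~\ref{cost} and with \eqref{Anum}. We find that the left side of \eqref{both} is at most a log-convex function $F_*(\sigma)$ satisfying
\begin{align*}
F_*(\tfrac12)&\le T^{1/3}\left(2.4\left(\tfrac23L+2.13\right)+4.3\left(\tfrac13L+1.19\right)\right)+0.01\le(3.04L+10.3)T^{1/3},\\
F_*(1)&\le2.4\left(\tfrac{5.2}3L+0.33\right)+8.35+0.01\le4.16L+9.2 .
\end{align*}
By \eqref{convex},
\begin{equation}\label{fine}
\max\{|E_\sigma(T)|,|R_\sigma(T)|\}\le\left((3.04L+10.3)T^{1/3}\right)^{2a}(4.16L+9.2)^{1-2a}.
\end{equation}
As $L\ge5.298$, the two linear factors are at most $5L$ and $5.9L$. This proves \eqref{both} for $\delta=\frac13$.

Now let $\delta=\frac{27}{82}=\frac13-\frac1{246}$. The function $(3.04+10.3/L)e^{L/246}$ is convex, and is below $7.8$ at $L=5.298$ and at $L=225$. So \eqref{fine} implies \eqref{both} for $L\le225$.

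For $L\ge225$ take $H=2.5T^\delta$, so that $b<10^{-60}$. By Lemma~\ref{cost} and \eqref{convex}, the first term in Proposition~\ref{tauber} is at most $3.5T^{2\delta a}L$. By Lemma~\ref{cancel} and \eqref{Apow},
\[\cA[|f|]\le88\cdot2.5\cdot4.15\,T^{9/20+\delta(1-\alpha)}+1\le914\,T^{2\delta a}\le4.1\,T^{2\delta a}L,\]
since $\frac9{20}-\frac{11}{30}\delta=\delta$. This proves \eqref{both}.

By continuity in $\sigma$, both \eqref{both} and \eqref{fine} extend to $\sigma=\frac12$ and, for $R_\sigma$, to $\sigma=1$. For $R_\sigma$, continuity follows from the convexity bound for $\zeta$ and dominated convergence.
\end{proofbold}

\subsection{The tails of $\frac{\zeta(s)}s$}

\begin{proofbold}{Theorem~\ref{main}}
In each case, the main terms add up to $\int_T^\infty m_\sigma(t)t^{-2}dt$.

Let $\frac12\le\sigma\le1$. By \eqref{D} with $J=0$, we have $m_\sigma(t)\le\log t$ for $t\ge200$. So \eqref{both} gives
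\begin{equation}\label{crude}
\int_T^\infty|\zeta(\sigma+it)|^2\frac{dt}{t^2}\le\frac{L+1}T+\frac{6L}{T^{5/3}}\le0.01L .
\end{equation}
Replacing $t^{-2}$ by $|\sigma+it|^{-2}$ thus changes this integral by at most $0.01L/T^2$. Cases (1)--(3) now follow from \eqref{both}.

For case (4), we work on the line $1-\sigma$ with $\frac12<\sigma<1$. Note that $m_{1-\sigma}(t)=(t/2\pi)^pm_\sigma(t)$. By \eqref{FE}, \eqref{crude} and integration by parts, the error equals
\[(2\pi)^{-p}\left(T^{p-2}R_\sigma(T)+p\int_T^\infty t^{p-3}R_\sigma(t)\,dt\right)+O^*(0.01\,T^{p-2}L).\]
Since $2-p-2\delta a\ge1$, the first term is at most
\[(2\pi)^{-p}\left(1+p(1+1/L)\right)(C-0.1)\,T^{p-2+2\delta a}L\]
in modulus. Finally, $1+p(1+1/L)\le(2\pi)^p$ and $2-p-2\delta a=1+2(1-\delta)a$.
\end{proofbold}

\subsection{Mean value estimates near $\Re(s)=1$}

So far we have bounded $V_J$ term by term. Cancellation in
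\[S_h(x)=\sum_{j\le x}(1+h/j)^{iT}\]
lets us remove more terms from $\zeta$. In this subsection $T$ is large.

\begin{proposition}\label{ET}
Let $\frac9{10}\le\sigma<1$. Let $K:[1,\sqrt T]\to[1,T^{1/20}]$ be continuous, with both $K(x)$ and $x/K(x)$ increasing. Then, with an absolute implied constant,
\[|E_\sigma(T)|+|R_\sigma(T)|\ll1+\int_1^{\sqrt T}\left(\frac1{K(x)}+\sum_{h\ge1}\frac{K(x)}{h(h+K(x))}\,\frac{|S_h(x)|}x\right)\frac{dx}{x^p}.\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{tauber} with $H=T^{2/5}$. By Lemma~\ref{Phi} and \eqref{convex}, $\cA[|f|]\ll\sqrt TH^{1/2-2\sigma}L\ll1$. The range $y\le4$ contributes $O(1)$, on taking $J=0$.

For $4\le y\le H$, define $x_y\le\frac12\sqrt T$ by $x_y/K(x_y)=y$. Put $\xi=\log(1+h/x)$ and
\[g(x)=(x(x+h))^{-\sigma}(y\xi)^ke^{i(z-T)\xi},\qquad k\in\{0,1\}.\]
Since $|z-T|\ll y$ and $x|\xi'|\le\xi$,
\[|g(x)|+x|g'(x)|\ll x^{-2\sigma}e^{-y\xi/2}\ll x^{-2\sigma}(1+yh/x)^{-2}.\]
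Take $J=\lfloor X\rfloor$, sum by parts over $j\le X$ in $V_J$ and $yV_J'$, and average over $X\in[x_y,2x_y]$. This gives
\[\min_JM_J\ll\int_{x_y}^{2x_y}\frac{dx}{x^{2\sigma}}+\sum_{h\ge1}\int_1^{2x_y}\frac{|S_h(x)|}{(1+yh/x)^2}\,\frac{dx}{x^{2\sigma+1}}.\]
In the first integral $y\le x/K(x)$, and in the second $y\ge x/(2K(x))$. Integrating over $y$ first, we obtain the result.
\end{proof}

\begin{proofbold}{Theorem~\ref{edge}}
For $\sigma\le\frac9{10}$, \eqref{VK} follows from \eqref{both} if $B$ is large. Assume that $\sigma>\frac9{10}$.

Let $h\le N\le\sqrt T$, $\phi(x)=\frac T{2\pi}\log(1+h/x)$ and $F=Th/N$, so that $N\le F\le T$. On $[N,2N]$,
\[\frac{x^j|\phi^{(j)}(x)|}{j!}=\frac T{2\pi j}\left(1-(1+h/x)^{-j}\right)\in\left[\frac F{6\pi j},\frac F{2\pi}\right].\]
We apply Lemma~\ref{Vin} with $A=20$ on dyadic ranges above $\sqrt x$, and bound the rest of $S_h(x)$ trivially. With $c=2^{-22}$, we get
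\begin{equation}\label{Sh}
S_h(x)\ll x\exp\left(-2c\log^3x/L^2\right)\qquad(h\le\sqrt x,\ x\le\sqrt T).
\end{equation}

Choose $K(x)=\exp(c\log^3x/L^2)$. In the sum of Proposition~\ref{ET}, the terms $h\le\sqrt x$ give $O(K^{-2}\log2K)$ and the others give $O(K/\sqrt x)$. Both are $O(1/K)$. Therefore
\[|E_\sigma(T)|+|R_\sigma(T)|\ll1+\int_0^\infty\exp\left(2av-\frac{cv^3}{L^2}\right)dv\ll T^{Ba^{3/2}}L^{2/3},\]
because $2av-cv^3/(2L^2)\le Ba^{3/2}L$. This is \eqref{VK}. Letting $\sigma\to1$ in $R_\sigma(T)$ and in $E_\sigma(T)-E_\sigma(200)$ gives the two formulas with $\nu=\frac23$.

Now assume the zero-free half-plane, and let $\sigma_1=\frac12(1+\sigma_0)$. Let $\chi$ have modulus at most $L$, and let $T/2\le|t|\le2T$. We use Perron's formula truncated at height $T/4$, together with the standard bound $O(\log T)$ for the logarithmic derivative of the $L$-function of $\chi$ in $\Re(s)\ge\sigma_1$, $|\Im(s)|\asymp T$. This gives
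\[\sum_{n\le x}\Lambda(n)\chi(n)n^{it}\ll x^{\sigma_1}L^2\qquad(x\le\sqrt T),\]
where $\Lambda$ is von Mangoldt's function. Hence the sum of $\chi(\varpi)\varpi^{-1+it}$ over primes $L^{2/(1-\sigma_1)}<\varpi\le x$ is $O(1)$.

Put $\eta=\min\{c_1/6,1/20\}$ and $U=L^{(2+\eta)/3}$. For $g(n)=n^{iT}$ and $L^{1/2}\le\log X\le U$, the prime sum in Lemma~\ref{corr} is at least $\log\log X-\log\log L-O(1)$. So that lemma applies with $\mathcal L=L^{1/3}$. Cover the range $L^{1/2}\le\log N\le U$ by intervals $[\sqrt X,X]$, and treat smaller $N$ trivially. Splitting $S_h$ dyadically, we find for $h\le L^{2\eta}$ that
\begin{equation}\label{avg}
\int_1^{e^U}|S_h(x)|\frac{dx}{x^2}\le\int_{1/2}^{e^U}\Big|\sum_{N<n\le2N}g(n+h)\overline{g(n)}\Big|\frac{dN}{N^2}\ll UL^{-2\eta}.
\end{equation}

Apply Proposition~\ref{ET} with $K(x)=L^\eta\exp(c\log^3x/U^3)$, and let $\sigma\to1$. The term $1/K$ contributes $O(UL^{-\eta})$. For $x\le e^U$ we have $K\asymp L^\eta$, and the sum over $h$ also contributes $O(UL^{-\eta})$: use \eqref{avg} for $h\le L^{2\eta}$ and the trivial bound for larger $h$. For $x>e^U$, \eqref{Sh} shows that the sum over $h$ is $O(Le^{-2cL^\eta}+x^{-1/3})$, which contributes $O(1)$. We may therefore take $\nu=\frac23(1-\eta)$.
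\end{proofbold}

\section{Numerical remarks}

The proofs use no numerical integration and no computer search. Each constant is a rounded value of an elementary expression given above.

The following table compares Theorem~\ref{main}, for $\sigma=\frac12$ and $(C,\delta)=(6,\frac13)$, with the bound of \cite[Thm.~1.1]{DHZ} on the integral \eqref{tail}.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
$T$&Upper bound in \cite{DHZ}&Theorem~\ref{main}\\\hline
$200$&$0.0886$&$0.0281\pm0.0047$\\\hline
$10^6$&$33.77\cdot10^{-6}$&$(14.132\pm0.009)\cdot10^{-6}$\\\hline
\end{tabular}
\end{center}

On the critical line, the pair $(8,\frac{27}{82})$ overtakes $(6,\frac13)$ at $T=(4/3)^{246}\approx5.4\cdot10^{30}$. At the heights met in computations, \eqref{fine} is the sharpest of our explicit estimates.

\begin{thebibliography}{99}
\bibitem{AdR} J.~Arias de Reyna, \emph{Explicit van der Corput's $d$-th derivative estimate}, arXiv:2407.02094.
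\bibitem{At} F.~V. Atkinson, \emph{The mean-value of the Riemann zeta function}, Acta Math. 81 (1949), 353--376.
\bibitem{Bal} R.~Balasubramanian, \emph{An improvement on a theorem of Titchmarsh on the mean square of $|\zeta(\frac12+it)|$}, Proc. London Math. Soc. 36 (1978), 540--576.
\bibitem{BIR} R.~Balasubramanian, A.~Ivi\'c, K.~Ramachandra, \emph{The mean square of the Riemann zeta-function on the line $\sigma=1$}, Enseign. Math. 38 (1992), 13--25.
\bibitem{CL} E.~Carneiro, F.~Littmann, \emph{Monotone extremal functions and the weighted Hilbert's inequality}, arXiv preprint, 2023.
\bibitem{DHZ} D.~Dona, H.~A. Helfgott, S.~Zuniga Alterman, \emph{Explicit $L^2$ bounds for the Riemann $\zeta$ function}, arXiv:1906.01097.
\bibitem{DZ} D.~Dona, S.~Zuniga Alterman, \emph{On the Atkinson formula for the $\zeta$ function}, arXiv:2104.14253.
\bibitem{Go} A.~Good, \emph{Ein $\Omega$-Resultat f\"ur das quadratische Mittel der Riemannschen Zetafunktion auf der kritischen Linie}, Invent. Math. 41 (1977), 233--251.
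\bibitem{Iv} A.~Ivi\'c, \emph{The Riemann Zeta-Function}, Wiley, 1985.
\bibitem{IM} A.~Ivi\'c, K.~Matsumoto, \emph{On the error term in the mean square formula for the Riemann zeta-function in the critical strip}, Monatsh. Math. 121 (1996), 213--229.
\bibitem{IK} H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Ma} K.~Matsumoto, \emph{The mean square of the Riemann zeta-function in the critical strip}, Japan. J. Math. 15 (1989), 1--13.
\bibitem{Ol} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.
\bibitem{Pl} \AA.~Pleijel, \emph{On a theorem by P.~Malliavin}, Israel J. Math. 1 (1963), 166--168.
\bibitem{Sim} A.~Simoni\v c, \emph{Explicit zero density estimate for the Riemann zeta-function near the critical line}, arXiv:1910.08274.
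\bibitem{SS} A.~Simoni\v c, V.~V. Starichkova, \emph{Atkinson's formula for the mean square of $\zeta(s)$ with an explicit error term}, arXiv:2105.06821.
\bibitem{TT} T.~Tao, J.~Ter\"av\"ainen, \emph{Quantitative correlations and some problems on prime factors of consecutive integers}, arXiv:2512.01739.
\end{thebibliography}

\end{document}
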